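\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rev}{\mathrm{rev}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
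\newtheorem{defi}{Definition}[section]
\newtheorem*{hypo}{Assumption}
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}

\title{\textbf{Linear response and entropic fluctuations in repeated interaction systems with an arbitrary ergodic sequence of probes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider finite dimensional repeated interaction systems whose thermal probes form an arbitrary stationary ergodic sequence, with no primitivity, irreducibility or mixing assumption. Assuming only that entropy production vanishes at equal temperatures, we prove that the energy fluxes are differentiable at equilibrium, and we establish the Green-Kubo formula and a quenched fluctuation-dissipation theorem. With three or more reservoirs, the Onsager relations hold for all time-reversal invariant models if and only if the order of the probes is a reversible process. We also prove a quenched large deviation principle for the energy fluxes, which requires no assumption on the interactions.
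\end{abstract}

\section{Introduction}

This paper deals with linear response and heat fluctuations in repeated interaction systems (RIS). In such a system a small quantum system $\cS$ meets a sequence of independent probes, one at a time; see \cite{BJM} for a survey. Each probe comes from one of $M$ thermal reservoirs $\cR_1,\dots,\cR_M$ and acts on the state of $\cS$ through a quantum channel. The evolution is thus a product of channels, taken in the order of the probes.

Bougron and Bruneau \cite{BB} treated the cyclic order and the uniform i.i.d.\ order. They proved a Green-Kubo formula and Onsager type relations \cite[Theorem 4.4]{BB}, together with a large deviation principle and a central limit theorem. Their basic hypothesis (ER) is that the product, respectively the average, of the $M$ channels is primitive. Results at equilibrium also use a non-entanglement condition (NE), and symmetries use time-reversal invariance (TRI). Bougron, Joye and Pillet \cite{BJP} extended the theory to finite Markov chains. Both works rest on the perturbation of a simple eigenvalue of one finite dimensional map.

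No such map is available for a general ergodic order. Ergodic products of channels were studied by Movassagh and Schenker \cite{MS}, and their reducibility and periodicity by Ekblad and Schenker \cite{ES1,ES2}. Raqu\'epas and Schenker \cite{RS} proved a quenched large deviation principle and a fluctuation relation, assuming that each channel is irreducible and that some product is positivity improving with positive probability. Central limit theorems for disordered quantum trajectories appear in \cite{Pa,HP}; the quenched theorem of \cite{HP} assumes a uniform Doeblin condition. We know of no linear response theory for RIS beyond Markov orders.

We allow every stationary ergodic sequence of probes, and we remove (ER) without replacing it. The results are as follows.
\begin{itemize}
\item Under a weak form of (NE), which is equivalent to the vanishing of entropy production at equal temperatures, the fluxes are differentiable at equilibrium and the Green-Kubo formula holds. Under (TRI), reversing the order of the probes transposes the kinetic matrix (Theorem \ref{gko}).
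\item For $M\ge3$, the kinetic matrix is symmetric for all models satisfying (NE) and (TRI) exactly when the order is reversible (Theorem \ref{converse}).
\item A quenched large deviation principle holds for all interactions (Theorem \ref{ldp}).
\item Under (NE), a quenched fluctuation-dissipation theorem holds at equilibrium (Theorem \ref{clt}). Away from equilibrium the central limit theorem can fail (Remark \ref{sharp}).
\end{itemize}

There are two difficulties. The first is that $\cS$ need not forget its initial state. We show that every ergodic RIS is a finite mixture of systems which do forget it, each driven by a finite extension of the original process (Theorem \ref{dec}). The starting point is the stabilized multiplicative domain, studied for bistochastic ergodic processes by Ekblad \cite{Ek}. Finite extensions also appear in \cite{ES2}.

The second difficulty is that the time needed to forget the initial state need not be integrable. The response can then be computed for each realization, but it is not clear that it can be averaged. For random expanding maps this step can indeed fail \cite{DGS}. Here the second law makes it work: the squared flux is bounded by the entropy production, which on average is the flux times the force. The difference quotients are therefore bounded in $L^2$. Inequalities between currents and entropy production are well known, see e.g.\ \cite{JP,SST}. We use one as a substitute for a rate of mixing.

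In this generality we do not obtain the $C^\infty$ dependence on the forces found in \cite{BB}. Our large deviation principle is quenched, while those of \cite{BB,BJP} for random orders are annealed. We do not treat the response to a violation of (NE), a question raised in \cite{BB}.

Section \ref{prelim} collects standard tools. Section \ref{ris} introduces the model and its decomposition. Sections \ref{lr} and \ref{fluc} state the results on linear response and on fluctuations, and Section \ref{proofs} contains the proofs.

\section{Preliminaries}\label{prelim}

\subsection{States and entropy production}

All Hilbert spaces have finite dimension. We write $\rho(X)=\tr(\rho X)$ and $\tr_{\rho_\cE}(A)=\tr_{\cH_\cE}((\un\otimes\rho_\cE)A)$, and we often omit tensor factors $\un$. The operator, trace and Hilbert-Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. The dual of a map $\cL$ is $\cL^*$. A map is positivity improving if it sends non-zero positive matrices to positive definite ones. The von Neumann and relative entropies are $\Ent(\rho)$ and $\Ent(\rho|\rho')$.

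Let $\rho_\cE$ be the Gibbs state of $H_\cE$ at inverse temperature $b$, and let $U$ be a unitary on $\cH_\cS\otimes\cH_\cE$. Put $\eta=U(\rho\otimes\rho_\cE)U^*$ and $\rho'=\tr_{\cH_\cE}\eta$. The energy leaving $\cE$ is $q=\rho_\cE(H_\cE)-\eta(H_\cE)$, and the entropy production is
\begin{equation}\label{balance}
\sigma:=\Ent(\eta\,|\,\rho'\otimes\rho_\cE)=\Ent(\rho')-\Ent(\rho)-bq .
\end{equation}
For any $c\in\R$ we have $q=\tr\big((\rho'\otimes\rho_\cE-\eta)(H_\cE-c)\big)$. Pinsker's inequality $\|\eta-\eta'\|_1^2\le2\Ent(\eta|\eta')$ therefore gives
\begin{equation}\label{pinsker}
q^2\le 2\|H_\cE-c\|^2\,\sigma .
\end{equation}

\subsection{Three standard tools}\label{tools}

Hilbert's projective distance between positive definite matrices $A$ and $B$ is
\[
\log\big(\inf\{\lambda: A\le\lambda B\}\cdot\inf\{\lambda:B\le\lambda A\}\big).
\]
A linear map preserving positive definiteness does not increase this distance. If its image has diameter at most $\Delta$, it contracts the distance by a factor $\tanh(\Delta/4)$ \cite{Bi}.

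We use the G\"artner-Ellis theorem \cite{DZ} in the following form. Let $r_N$ be the moment generating function of a random vector $Q^N\in\R^M$. If $N^{-1}\log r_N$ converges on $\R^M$ to a finite differentiable function $e$, then $Q^N/N$ satisfies the large deviation principle with rate function $\sup_\alpha(\alpha\cdot q-e(\alpha))$.

\begin{lemm}\label{cob}
Let $\phi$ be an ergodic probability preserving map and $f$ a real measurable function. If $f\circ\phi-f$ is bounded below, then it is integrable with mean zero, and $f\circ\phi^N/N\to0$ almost surely.
\end{lemm}

\begin{proof}
By the ergodic theorem, $(f\circ\phi^N-f)/N$ converges almost surely to the mean of $f\circ\phi-f$, possibly $+\infty$. It also tends to $0$ in probability.
\end{proof}

\section{Ergodic repeated interaction systems}\label{ris}

\subsection{The model}

Let $\phi$ be an invertible ergodic measure preserving map of a probability space $(\Omega,\cP)$, with expectation $\E$. For a function $f$ on $\Omega$ we write
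\[
f[n]:=f\circ\phi^n,\qquad n\in\Z .
\]
The small system has Hilbert space $\cH_\cS$, of dimension $d$. The probes of $\cR_j$ have Hilbert space $\cH_{\cE_j}$ and hamiltonian $H_{\cE_j}$. They are in the Gibbs state at inverse temperature $\beta_j=\beta-\zeta_j$, where $\beta>0$ is fixed and $\zeta\in\R^M$ is the vector of thermal forces.

\begin{defi}
An ergodic RIS is given by a measurable label $\iota:\Omega\to\{1,\dots,M\}$ and a measurable family of unitaries $U(\omega)$ on $\cH_\cS\otimes\cH_{\cE_{\iota(\omega)}}$. Between times $n$ and $n+1$, $\cS$ interacts through $U[n]$ with a fresh probe from $\cR_{\iota[n]}$.
\end{defi}

This covers cyclic, i.i.d., stationary irreducible Markov and quasi-periodic orders, as well as random couplings and durations. Time is counted in number of interactions.

We denote by $\cH_\cE$, $H_\cE$ and $\rho_{\cE,\zeta}$ the data of a probe of type $\iota(\omega)$. The reduced dynamics is
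\[
\cL_\zeta(\rho)=\tr_{\cH_\cE}\big(U(\rho\otimes\rho_{\cE,\zeta})U^*\big),\qquad
\cL_\zeta[m,n]=\cL_\zeta[n-1]\circ\cdots\circ\cL_\zeta[m],
\]
with $\cL_\zeta[n,n]$ the identity. Products of other random maps are written in the same way. An omitted subscript $\zeta$ means $\zeta=0$. We let $\cT$ be the channel obtained by replacing $\rho_{\cE,\zeta}$ with $\un/\dim\cH_\cE$. It is unital and trace preserving.

The \emph{reversed} RIS has base map $\phi^{-1}$, label $\iota[-1]$ and unitary $U[-1]$, so that $\cS$ meets the probes $-1,-2,\dots$ in this order. Its quantities carry a superscript $\rev$.

\subsection{Assumptions}

\begin{hypo}[\textbf{NE}]
There is a bounded measurable family of self-adjoint operators $H'(\omega)$ on $\cH_\cS$ such that, almost surely, $U(H'+H_\cE)U^*=H'[1]+H_\cE$.
\end{hypo}

Assumptions (ER) and (NE) of \cite{BB} imply this with a constant $H'$, by \cite[Proposition 3.6]{BB}. An \emph{equilibrium state} is a measurable family of states $\varrho(\omega)$ such that
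\begin{equation}\label{eq}
U(\varrho\otimes\rho_\cE)U^*=\varrho[1]\otimes\rho_\cE\qquad\text{a.s.}
\end{equation}
Under (NE), $\e^{-\beta H'}/\tr(\e^{-\beta H'})$ is an equilibrium state.

\begin{hypo}[\textbf{TRI}]
There are antiunitary involutions $\theta$ on $\cH_\cS$ and $\theta_j$ on $\cH_{\cE_j}$ such that $\theta_jH_{\cE_j}=H_{\cE_j}\theta_j$ and, almost surely, $(\theta\otimes\theta_\iota)U(\theta\otimes\theta_\iota)=U^*$.
\end{hypo}

We then put $\Theta(\rho)=\theta\rho\theta$. Neither assumption is in force unless stated.

\subsection{Decomposition into primitive components}

\begin{defi}
An ergodic RIS is primitive if, for some $n_0\ge1$, the map $\cT[0,n_0]$ is positivity improving with positive probability.
\end{defi}

This is the positivity condition of \cite{MS,RS}. The next theorem allows us to do without it.

\begin{theo}\label{dec}
For every ergodic RIS there are a decomposition $\cH_\cS=\bigoplus_{i\in\cI}\cK_i\otimes\C^{d_i}$, permutations $\pi_\omega$ of $\cI$ preserving $d_i$, and unitaries
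\[
W(\omega)\ \text{on }\cH_\cS,\qquad v(\omega,i):\cK_i\to\cK_{\pi_\omega(i)},\qquad u(\omega,i)\ \text{on }\C^{d_i}\otimes\cH_\cE,
\]
all measurable in $\omega$ and independent of $\zeta$, with the following properties.

\noindent 1) Almost surely, with the $i$-th summand mapping block $i$ onto block $\pi_\omega(i)$,
\begin{equation}\label{blocks}
W[1]\,U\,W^*=\bigoplus_{i\in\cI}v(\omega,i)\otimes u(\omega,i).
\end{equation}

\noindent 2) The map $\hat\phi(\omega,i)=(\phi\omega,\pi_\omega(i))$ splits $\Omega\times\cI$ into $s\le d$ ergodic components $\Omega_1,\dots,\Omega_s$. On each of them, $\iota$ and $u$ define a primitive RIS.
\end{theo}

Here $\Omega_\nu$ carries the normalized product of $\cP$ and the counting measure. We call these $s$ systems the \emph{components} of the RIS. Let $\Pi_\nu(\omega)$ be the projection on $W^*\bigoplus_{i:(\omega,i)\in\Omega_\nu}\cK_i\otimes\C^{d_i}$. The \emph{weight} of component $\nu$ in a state $\rho$ is
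\[
w_\nu(\omega,\rho)=\rho(\Pi_\nu(\omega)).
\]

\begin{rema}
By \eqref{blocks}, $U\Pi_\nu U^*=\Pi_\nu[1]$. Thus $\tr\Pi_\nu$ is a.s.\ constant, and $s=1$ unless $\cS$ has a non-trivial conserved family of projections. When $s=1$, the limits below depend neither on $\omega$ nor on $\rho$.
\end{rema}

\subsection{A toy example}\label{toy}

Let $\cS$ consist of two qubits, a carrier and a switch. The probes are single qubits, with $H_{\cE_1}=H_{\cE_2}=|1\rangle\langle1|$ and $H_{\cE_3}=0$. A probe of type $1$ or $2$ is exchanged with the carrier if the switch is in state $1$, and nothing happens if the switch is in state $0$. A probe of type $3$ is exchanged with the switch. Then (TRI) holds, and (NE) holds with $H'$ the occupation number of the carrier. We shall use two orders.

(a) In the cyclic order $1212\cdots$ the switch is conserved. Assumption (ER) fails and there are two components.

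(b) Take the stationary concatenation of words $3(12)^{\ell}$, where the $\ell\ge1$ are i.i.d.\ with finite mean and infinite variance. A word followed by the next $3$ refreshes both qubits with probability $1/2$, so this RIS is primitive. However, the waiting time for the next $3$ has infinite mean.

\section{Linear response of energy fluxes and entropy production}\label{lr}

\subsection{Energy fluxes and entropy production}

Let $F_k(\omega)=H_\cE-\rho_\cE(H_\cE)$ if $\iota(\omega)=k$, and $F_k(\omega)=0$ otherwise. Put $h=\max_{k,\omega}\|F_k(\omega)\|$. Following \cite{BB}, the flux observable of $\cR_k$ and its reversed-time version at equilibrium are
\[
\Phi_{k,\zeta}=\tr_{\rho_{\cE,\zeta}}(F_k-U^*F_kU),\qquad
\Phi_{k,\rev}=\tr_{\rho_\cE}(UF_kU^*-F_k).
\]

\begin{prop}\label{flux}
There are non-random functions $J^\nu:\R^M\to\R^M$ such that, for a.e.\ $\omega$, all states $\rho$ and all $\zeta$,
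\begin{equation}\label{defJ}
J_k(\zeta;\omega,\rho):=\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\tr\big(\cL_\zeta[0,n](\rho)\,\Phi_{k,\zeta}[n]\big)=\sum_{\nu=1}^s w_\nu(\omega,\rho)J_k^\nu(\zeta).
\end{equation}
\end{prop}

By \eqref{balance}, the entropy production rate is $-\sum_k\beta_kJ_k\ge0$. The next statement extends \cite[Proposition 3.5]{BB}. It shows that (NE) says exactly that $\zeta=0$ is an equilibrium.

\begin{prop}\label{ne}
Assumption (NE) holds if and only if the entropy production rate vanishes at $\zeta=0$ for a.e.\ $\omega$ and all $\rho$. In that case $\sum_kJ_k^\nu(\zeta)=0$ for all $\nu$ and $\zeta$.
\end{prop}

\subsection{Green-Kubo and Onsager}

Given an equilibrium state $\varrho$, define the flux correlations
\begin{align*}
\Gamma^0_{jk}&=\tfrac12\,\delta_{jk}\,(\varrho\otimes\rho_\cE)\big((U^*F_jU-F_j)^2\big),\\
\Gamma^n_{jk}&=\varrho[1-n]\Big(\cL[1-n,0]^*(\Phi_j)\;\Phi_{k,\rev}[-n]\Big),\qquad n\ge1.
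\end{align*}

\begin{theo}[Green-Kubo formula and reciprocity]\label{gko}
Consider any ergodic RIS satisfying (NE).

\noindent 1) Each $J^\nu$ vanishes and is differentiable at $\zeta=0$. With $L^\nu_{jk}=\partial_{\zeta_k}J_j^\nu(0)$, the kinetic coefficients are, for a.e.\ $\omega$ and all $\rho$,
\[
L_{jk}(\omega,\rho):=\partial_{\zeta_k}J_j(0;\omega,\rho)=\sum_\nu w_\nu(\omega,\rho)L^\nu_{jk}.
\]

\noindent 2) If $\varrho$ is an equilibrium state, then $L(\omega,\varrho(\omega))$ is a.s.\ equal to a constant $L(\varrho)$, and
\begin{equation}\label{gk}
L_{jk}(\varrho)=\E\Big(\sum_{n=0}^\infty\Gamma^n_{jk}\Big)=\lim_{N\to\infty}\sum_{n=0}^{N-1}\Big(1-\frac nN\Big)\E(\Gamma^n_{jk}).
\end{equation}
The first series converges absolutely a.s., and its sum is in $L^2(\cP)$. Each $L^\nu$ is of the form $L(\varrho)$.

\noindent 3) If (TRI) also holds then, for a.e.\ $\omega$ and all $\rho$,
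\begin{equation}\label{ons}
L_{jk}(\omega,\rho)=L^\rev_{kj}(\omega,\Theta(\rho)).
\end{equation}
\end{theo}

\begin{rema}
For the cyclic and i.i.d.\ orders under (ER), the series $\sum_n\E(\Gamma^n_{jk})$ converges. After division by the mean duration of an interaction, \eqref{gk} becomes the two Green-Kubo formulas of \cite[Theorem 4.4]{BB}, with $\Gamma^0$ giving the dissipation term. Likewise \eqref{ons} becomes the two reciprocity relations of that theorem.
\end{rema}

Reciprocity under reversal of a driving protocol is familiar in stochastic thermodynamics \cite{BSS,RB}. We now determine when the reversal can be dropped. Let $\phi$ be the shift on $\Omega=\{1,\dots,M\}^\Z$, let $\iota(\omega)=\omega_0$, and let $\cP$ be an ergodic measure under which every letter has positive probability. We call $\cP$ \emph{reversible} if it is invariant under $(\omega_n)\mapsto(\omega_{-n})$. A \emph{model} is a choice of $\cH_\cS$, of the probes and of unitaries $U_1,\dots,U_M$, with $U(\omega)=U_{\omega_0}$. The matrix $\bar L=L(\omega,\un/d)$ is non-random, and it is the only kinetic matrix when $s=1$.

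\begin{theo}[Onsager relations]\label{converse}
The matrix $\bar L$ is symmetric for every model satisfying (NE) and (TRI) if and only if $M\le2$ or $\cP$ is reversible. Otherwise, symmetry fails for such a model in which all the channels are positivity improving.
\end{theo}

\section{Entropic fluctuations}\label{fluc}

\subsection{Full counting statistics}

The energy of each probe is measured before and after its interaction. For each type of probe, fix an orthonormal eigenbasis $(\chi_a)$ of $H_\cE$, with eigenvalues $E_a$ and Gibbs weights $p_a$. Put $V_{ba}=\langle\chi_b|U|\chi_a\rangle\in\cB(\cH_\cS)$. Given $\omega$ and the initial state $\rho$, the record $(a_n,b_n)_{0\le n<N}$ has probability
\[
\P_{\omega,\rho}\big((a_n,b_n)_n\big)=\Big(\prod_{n}p_{a_n}[n]\Big)\tr(V\rho V^*),\qquad V=V_{b_{N-1}a_{N-1}}[N-1]\cdots V_{b_0a_0}[0].
\]
The energy $Q^N_k$ released by $\cR_k$ is the sum of $E_{a_n}-E_{b_n}$ over the $n<N$ with $\iota[n]=k$. The entropy increment of $\cR_k$ is $-\beta_kQ_k^N$. The moment generating function of $Q^N$ is
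\begin{equation}\label{mgf}
r_{N,\rho}(\alpha)=\tr\big(\cL^\alpha_\zeta[0,N](\rho)\big),\qquad
\cL_\zeta^\alpha(\rho)=\sum_{a,b}p_a\,\e^{\alpha_\iota(E_a-E_b)}\,V_{ba}\rho V_{ba}^*.
\end{equation}
It does not depend on the choice of eigenbases. The mean of $Q^N_k$ is the sum over $n$ in \eqref{defJ}.

\subsection{Fluctuation theorem and fluctuation-dissipation theorem}

\begin{theo}\label{ldp}
Consider any ergodic RIS and fix $\zeta$. There are non-random convex $C^1$ functions $e^\nu$ on $\R^M$, with Legendre transforms $I^\nu$, such that the following holds for a.e.\ $\omega$ and all $\rho$. Put $I_{\omega,\rho}=\min\{I^\nu:w_\nu(\omega,\rho)>0\}$.

\noindent 1) For every open set $O$ and every closed set $K$ in $\R^M$,
\[
\liminf_{N\to\infty}\frac1N\log\P_{\omega,\rho}\Big(\frac{Q^N}N\in O\Big)\ge-\inf_OI_{\omega,\rho},\quad
\limsup_{N\to\infty}\frac1N\log\P_{\omega,\rho}\Big(\frac{Q^N}N\in K\Big)\le-\inf_KI_{\omega,\rho}.
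\]

\noindent 2) Under (TRI), $I^\rev_{\omega,\Theta(\rho)}(-q)=I_{\omega,\rho}(q)-\sum_k\beta_kq_k$.

\noindent 3) Under (NE), $I_{\omega,\rho}(q)=+\infty$ unless $\sum_kq_k=0$.
\end{theo}

\begin{theo}[Fluctuation-dissipation]\label{clt}
Suppose that (NE) holds and $\zeta=0$. For a.e.\ $\omega$ and all $\rho$, the law of $Q^N/\sqrt N$ under $\P_{\omega,\rho}$ converges weakly to
\[
\sum_\nu w_\nu(\omega,\rho)\,\cN\big(0,\,L^\nu+(L^\nu)^{\mathsf T}\big),
\]
where $\cN(0,D)$ is the centered Gaussian law with covariance $D$.
\end{theo}

\begin{rema}\label{sharp}
The example of Section \ref{toy} shows that the mixtures and the restriction to $\zeta=0$ cannot be avoided. Put $f_j=(1+\e^{\beta_j})^{-1}$ and take $\rho=\un/4$.

In case (a), $Q^N=0$ in one component, and $J_1=(f_1-f_2)/2$ in the other. So the limit in Theorem \ref{clt} is not Gaussian, and the rate function is not convex if $\zeta_1\neq\zeta_2$.

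In case (b), let $\zeta_1\ne\zeta_2$. The values $s_i$ of the switch during the successive words are independent fair bits. Let $\ell_i$ count the letters $1$ of the $i$-th word which lie in $[0,N)$. Given the $s_i$, the variable $Q_1^N$ is a difference of two sums of independent bits. Its conditional variance is $O(N)$ and its conditional mean is $(f_1-f_2)\sum_is_i\ell_i+O(1)$. By the Paley-Zygmund inequality, $|\sum_i(s_i-\frac12)\ell_i|\ge\frac14(\sum_i\ell_i^2)^{1/2}$ with probability at least $3/16$. Since $N^{-1}\sum_i\ell_i^2\to\infty$ for a.e.\ $\omega$, the centered variables $Q_1^N/\sqrt N$ are not tight. Thus the non-equilibrium central limit theorem of \cite[Theorem 5.8]{BB} does not extend even to primitive ergodic RIS.
\end{rema}

\section{Proof of the main results}\label{proofs}

Exceptional null sets are always taken to be invariant under the base map.

\subsection{Proof of Theorem \ref{dec}}\label{pfdec}

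The operator $\cT(X)\otimes\un$ is the Hilbert-Schmidt orthogonal projection of $U(X\otimes\un)U^*$ onto $\cB(\cH_\cS)\otimes\un$. Hence $\|\cT(X)\|_2\le\|X\|_2$, with equality iff $U(X\otimes\un)U^*=\cT(X)\otimes\un$. It follows that the space
\[
\cA_n(\omega)=\ker\big(\mathrm{Id}-\cT[0,n]^*\cT[0,n]\big)
\]
consists of those $X_0$ for which there exist $X_1,\dots,X_n$ with
\[
U[m](X_m\otimes\un)U[m]^*=X_{m+1}\otimes\un,\qquad 0\le m<n.
\]
So the $\cA_n(\omega)$ are unital $*$-algebras. They are measurable in $\omega$ and decreasing in $n$, and they equal their intersection $\cA(\omega)$ for large $n$.

The map $\cT(\omega)$ is an injective trace preserving $*$-homomorphism from $\cA(\omega)$ into $\cA(\phi\omega)$. Since $\dim\cA$ and $\dim\cA[1]$ have the same law, it is a.s.\ onto. The two algebras then have the same block sizes and multiplicities, so they are unitarily conjugate. There are finitely many conjugacy classes of unital $*$-subalgebras of $\cB(\cH_\cS)$, and by ergodicity $\cA(\omega)$ lies a.s.\ in one of them. This class is an orbit of the compact unitary group, and the orbit map has a Borel section. We obtain a measurable unitary $W$ with
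\[
W\cA W^*=\bigoplus_{i\in\cI}\cB(\cK_i)\otimes\un_{\C^{d_i}}\qquad\text{a.s.}
\]

Conjugation by $W[1]UW^*$ induces a trace preserving automorphism of this algebra. It permutes the blocks by a permutation $\pi_\omega$, which preserves $\dim\cK_i$ and $d_i$. On $\cB(\cK_i)$ it is conjugation by a unitary $v(\omega,i)$, which we choose measurably, again by a Borel section. The restriction of $W[1]UW^*$ to block $i$, followed by $v(\omega,i)^*$, commutes with $\cB(\cK_i)$. It is thus of the form $\un\otimes u(\omega,i)$. This proves 1).

The map $\hat\phi$ preserves the product of $\cP$ and the counting measure. The fibres of an invariant set have a.s.\ constant cardinality, so its measure is an integer between $0$ and $|\cI|$. Hence there are at most $|\cI|\le d$ ergodic components, and $d_i$ is constant on each. We denote by $n_\nu$ the cardinality of the fibres of $\Omega_\nu$.

Now perform the construction of $\cA$ for a component, and let $Z$ belong to the algebra obtained at $(\omega,i)$. By \eqref{blocks}, the operator equal to $\un\otimes Z$ on block $i$ and to $0$ elsewhere belongs to $W\cA W^*$. So $Z$ is a scalar. Hence there are $n$ and $\delta>0$ such that, with positive probability, the map $\cT[0,n]$ of the component has norm at most $1-\delta$ on traceless matrices, for $\|\cdot\|_2$. This event occurs infinitely often along almost every orbit. Therefore $\cT[0,N]\to\tr(\cdot)\un/d_i$ a.s., and $\cT[0,N]$ is positivity improving for large $N$. This proves 2). \qed

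\medskip

We record two consequences.

\smallskip
\noindent\textbf{Mixtures.} Given a state $\rho$, write $\lambda_i\rho_i$ for the partial trace over $\cK_i$ of the $i$-th diagonal block of $W\rho W^*$, with $\lambda_i\ge0$ and $\rho_i$ a state. By \eqref{blocks}, one interaction sends $\lambda_i\rho_i$ to $\lambda_i\cL_\zeta(\omega,i)(\rho_i)$, placed in block $\pi_\omega(i)$. The same computation for products of the $V_{ba}$ gives
\begin{equation}\label{mix}
\P_{\omega,\rho}=\sum_{i\in\cI}\lambda_i\,\P_{(\omega,i),\rho_i},\qquad\sum_{i:(\omega,i)\in\Omega_\nu}\lambda_i=w_\nu(\omega,\rho).
\end{equation}

\noindent\textbf{The adjoint system.} The adjoint RIS has base map $\phi^{-1}$, label $\iota[-1]$ and unitary $U[-1]^*$. We mark its quantities with a check. Since $\check\cT[0,n]=\cT[-n,0]^*$, the adjoint of a primitive RIS is primitive. Taking adjoints in \eqref{blocks} decomposes the adjoint RIS into the adjoints of the components, with the same projections $\Pi_\nu$. Assumption (NE) and equilibrium states carry over to the adjoint.

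Under (TRI), choose the $\chi_a$ invariant under $\theta_\iota$. Then $\langle\chi_b|U^*|\chi_a\rangle=\theta V_{ba}\theta$, so that
\begin{equation}\label{revadj}
\P^\rev_{\omega,\Theta(\rho)}=\check\P_{\omega,\rho}.
\end{equation}

\subsection{Proof of Propositions \ref{flux} and \ref{ne}}\label{pfflux}

Consider first a primitive RIS. Let $\alpha$ and $\zeta$ range over a closed ball $B\subset\R^M$ centered at $0$. By \eqref{mgf} there is $c_0>0$ such that
\begin{equation}\label{compare}
c_0\,\cT(X)\le\cL^\alpha_\zeta(X)\le c_0^{-1}\cT(X),\qquad X\ge0,
\end{equation}
and similarly for the duals. In particular, all these maps preserve positive definiteness. By primitivity there are a set $A$ of positive measure, independent of $B$, and $c\in(0,1)$ such that, on $A$,
\begin{equation}\label{doeblin}
c\,\tr(X)\un\le\cL_\zeta^\alpha[0,n_0](X)\le c^{-1}\tr(X)\un,\qquad X\ge0 .
\end{equation}
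The dual map then satisfies the same bounds.

Let $g[m,n]$ be the largest number of disjoint intervals $[l,l+n_0)\subset[m,n)$ with $\phi^l\omega\in A$. By the ergodic theorem, $g[0,n]$ and $g[-n,0]$ a.s.\ grow at least linearly in $n$. On $A$, the map $\cL_\zeta[0,n_0]-c\tr(\cdot)\un$ is positive and multiplies traces by $1-cd\le1-c$. Hence, for traceless self-adjoint $X$,
\begin{equation}\label{forget}
\|\cL_\zeta[m,n](X)\|_1\le\kappa[m,n]\,\|X\|_1,\qquad\kappa[m,n]:=(1-c)^{g[m,n]}.
\end{equation}
The sums $\sum_n\kappa[0,n]$ and $\sum_n\kappa[-n,0]$ are a.s.\ finite, but they need not be integrable.

As in \cite{MS}, it follows that $\rho_{+,\zeta}=\lim_n\cL_\zeta[-n,0](\rho)$ exists a.s.\ and does not depend on $\rho$. The limit is uniform on $B$, hence continuous in $\zeta$. It is the only family of states with $\cL_\zeta(\rho_{+,\zeta})=\rho_{+,\zeta}[1]$, and it is positive definite by \eqref{compare} and \eqref{doeblin}. Define
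\[
q_\zeta=\big(\rho_{+,\zeta}(\Phi_{k,\zeta})\big)_{1\le k\le M}.
\]
By \eqref{forget}, the $n$-th term of the sum in \eqref{defJ} differs from the $k$-th coordinate of $q_\zeta[n]$ by $O(\kappa[0,n])$. The ergodic theorem in the separable Banach space $C(B;\R^M)$ shows that, a.s.\ and for all $\zeta$ and $\rho$, the limit exists and equals
\begin{equation}\label{JE}
J(\zeta)=\E(q_\zeta).
\end{equation}
For a general RIS, Proposition \ref{flux} follows from \eqref{mix}, applied to the mean of $Q^N$.

Under (NE) we have $\sum_k\Phi_{k,\zeta}=\cL_\zeta^*(H'[1])-H'$. After summation over $k$, the sum in \eqref{defJ} telescopes, so $\sum_kJ_k=0$ for all $\zeta$ and $\rho$. In particular the entropy production rate vanishes at $\zeta=0$. Taking $\rho$ proportional to $\Pi_\nu$ gives $\sum_kJ^\nu_k=0$.

Conversely, suppose that the entropy production rate vanishes at $\zeta=0$ for all $\rho$. Then $\sum_kJ_k^\nu(0)=0$ for each $\nu$. In component $\nu$, apply \eqref{balance} to $\rho_+$ and integrate. This gives $\E(\sigma)=0$, so $\sigma=0$ a.s., and $\rho_+$ is an equilibrium state of the component. Taking traces of powers in \eqref{eq} shows that the spectrum of $\rho_+$ is invariant, hence a.s.\ constant. Thus $\log\rho_+$ is bounded. Taking logarithms in \eqref{eq}, we find that (NE) holds with
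\[
H'=-\beta^{-1}\,W^*\Big(\bigoplus_i\un\otimes\log\rho_+(\omega,i)\Big)W .
\]
This proves Proposition \ref{ne}. \qed

\medskip

We have also shown that, under (NE), \emph{the state $\rho_+$ of each component is an equilibrium state bounded below by a non-random positive constant}.

\subsection{Proof of Theorem \ref{gko}}

\noindent\textbf{Step 1: the correlations.} Let $\varrho$ be an equilibrium state. We have $\partial_{\zeta_k}\rho_{\cE,\zeta}|_{0}=F_k\rho_\cE$ and $\rho_\cE(F_k)=0$. So \eqref{eq} gives
\begin{equation}\label{dL}
\partial_{\zeta_k}\cL_\zeta(\varrho)\big|_0=\tr_{\cH_\cE}\big(UF_kU^*(\varrho[1]\otimes\rho_\cE)\big)=\Phi_{k,\rev}\,\varrho[1].
\end{equation}
On the Hilbert space of $\cS$ and of the probes $-n,\dots,0$, put $\cU_n=U[0]\cdots U[-n]$ and $\mu_n=\varrho[-n]\otimes\rho_\cE[-n]\otimes\dots\otimes\rho_\cE[0]$. Then
\begin{equation}\label{corr}
\Gamma^n_{jk}=\mu_n\big((F_j-\cU_n^*F_j\,\cU_n)\,F_k[-n]\big),\qquad n\ge0.
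\end{equation}
For $n\ge1$ this follows from \eqref{dL} by tracing out the probes in order. For $n=0$, both sides vanish if $j\ne k$. If $j=k$, use $[\mu_0,F_j]=0$ and $\mu_0(U^*F_j^2U)=\mu_0(F_j^2)$.

By \eqref{corr}, $\Gamma^n_{jk}$ is an expectation for the record started from $\varrho[-n]$ at time $-n$. It is the mean of the initial value of $F_k$ on probe $-n$, multiplied by the decrease of $F_j$ on probe $0$.

In Steps 2 to 4 we work in one component, with $\varrho=\rho_+$. Note that $q_0=0$ by \eqref{eq}.

\smallskip
\noindent\textbf{Step 2: response for a fixed realization.} Iterating the stationarity equations and using \eqref{forget}, we get
\[
\rho_{+,\zeta}-\rho_+=\sum_{n\ge1}\cL[1-n,0]\Big(\big((\cL_\zeta-\cL)(\rho_{+,\zeta})\big)[-n]\Big).
\]
The operator $(\cL_\zeta-\cL)(\rho_{+,\zeta})$ is traceless, self-adjoint, and $O(|\zeta|)$ uniformly in $\omega$. By \eqref{dL} and the continuity of $\rho_{+,\zeta}$, it a.s.\ equals $\sum_k\zeta_k\Phi_{k,\rev}\rho_+[1]+o(|\zeta|)$. Since $\sum_n\kappa[1-n,0]<\infty$, dominated convergence applies to the series divided by $|\zeta|$. Moreover $\rho_+(\partial_{\zeta_k}\Phi_{j,\zeta}|_0)=\Gamma^0_{jk}$ by \eqref{corr}. Thus, almost surely, $G=\sum_{n\ge0}\Gamma^n$ converges absolutely and
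\begin{equation}\label{pointwise}
q_\zeta=G\zeta+o(|\zeta|).
\end{equation}

\smallskip
\noindent\textbf{Step 3: a bound from the second law.} Start from $\rho_+$ at time $0$ and apply the force $\zeta$. Let $\rho_n=\cL_\zeta[0,n](\rho_+)$ and $q^n_\zeta=(\rho_n(\Phi_{k,\zeta}[n]))_k$. We claim that
\begin{equation}\label{key}
\sum_{n=0}^{N-1}|q_\zeta^n|^2\le4h^4N|\zeta|^2\qquad\text{for all $N$ and $\zeta$.}
\end{equation}
The component satisfies (NE) with $H'=-\beta^{-1}\log\rho_+$. Therefore
\[
\beta\sum_{n<N}\sum_k(q^n_\zeta)_k=-\rho_N(\log\rho_+[N])-\Ent(\rho_+).
\]
Let $\sigma_n$ be the entropy production of interaction $n$. Summing \eqref{balance}, with $\beta_k=\beta-\zeta_k$, gives
\[
\sum_{n<N}\sigma_n=-\Ent(\rho_N\,|\,\rho_+[N])+\sum_{n<N}\zeta\cdot q^n_\zeta\le|\zeta|\sqrt N\Big(\sum_{n<N}|q_\zeta^n|^2\Big)^{1/2}.
\]
At most one coordinate of $q^n_\zeta$ is non-zero, so $|q_\zeta^n|^2\le2h^2\sigma_n$ by \eqref{pinsker}. This proves \eqref{key}.

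\smallskip
\noindent\textbf{Step 4: averaging.} Divide \eqref{key} by $N$ and let $N\to\infty$. Since $q^n_\zeta-q_\zeta[n]\to0$, the ergodic theorem gives
\[
\E(|q_\zeta|^2)\le4h^4|\zeta|^2 .
\]
By \eqref{pointwise} and Fatou's lemma, $G\in L^2$. The functions $(q_\zeta-G\zeta)/|\zeta|$ are thus bounded in $L^2$, and they tend to $0$ a.s.\ as $\zeta\to0$. Hence they tend to $0$ in $L^1$. By \eqref{JE}, $J$ is differentiable at $0$ with derivative $L=\E(G)$.

Next let $G^n=\sum_{m\le n}\Gamma^m$. We have $q_0^n=0$ and, by \eqref{dL}, the derivative of $q^n_\zeta$ at $0$ is $G^n[n]$. Divide \eqref{key} by $|\zeta|^2$, let $\zeta\to0$ along the $k$-th axis, and integrate. This gives
\[
\frac1N\sum_{n<N}\E\big(|G^n_{jk}|^2\big)\le4h^4 .
\]
The means $N^{-1}\sum_{n<N}G^n$ are therefore bounded in $L^2$. They converge a.s.\ to $G$, hence also in $L^1$. This proves 1), and both formulas \eqref{gk} for a component.

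\smallskip
\noindent\textbf{Step 5: the general case of 2).} Let $\varrho$ be an equilibrium state of the full RIS, with block marginals $\lambda_i\varrho_i$ as in Section \ref{pfdec}. Since $\cL(\varrho)=\varrho[1]$, the function $(\omega,i)\mapsto\lambda_i(\omega)$ is $\hat\phi$-invariant. So it equals $w_\nu/n_\nu$ on $\Omega_\nu$, with a constant weight $w_\nu$. Where $w_\nu>0$, uniqueness of the stationary family gives $\varrho_i=\rho_+(\omega,i)$. By Step 1 and \eqref{mix},
\[
\Gamma^n(\omega)=\sum_i\lambda_i(\omega)\,\Gamma^n(\omega,i).
\]
Hence both expressions in \eqref{gk} equal $\sum_\nu w_\nu L_{jk}^\nu=L_{jk}(\varrho)$. Finally,
\[
W^*\Big(\bigoplus_{i:(\omega,i)\in\Omega_\nu}\frac{\un\otimes\rho_+(\omega,i)}{n_\nu\dim\cK_i}\Big)W
\]
is an equilibrium state with $w_\nu=1$.

\smallskip
\noindent\textbf{Step 6: reciprocity.} Write \eqref{corr} for the adjoint of a component, at the point $\phi^{1-n}\omega$. The product of unitaries is then $\cU_n^*$. The initial state is $\rho_+[1]\otimes\rho_\cE[-n]\otimes\dots\otimes\rho_\cE[0]$, which equals $\cU_n\mu_n\cU_n^*$ by \eqref{eq}. Since $F_k[-n]$ commutes with $\mu_n$, we get
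\begin{equation}\label{dual}
\check\Gamma^n_{kj}(\phi^{1-n}\omega)=\mu_n\big(F_k[-n]F_j\big)-\mu_n\big(F_k[-n]\,\cU_n^*F_j\,\cU_n\big)=\Gamma^n_{jk}(\omega).
\end{equation}
Thus $\E(\check\Gamma^n_{kj})=\E(\Gamma^n_{jk})$, and the second formula in \eqref{gk} gives
\begin{equation}\label{transpose}
\check L^\nu=(L^\nu)^{\mathsf T}.
\end{equation}
This did not use (TRI). Under (TRI), \eqref{ons} follows from \eqref{revadj} and \eqref{transpose}. \qed

\subsection{Proof of Theorem \ref{converse}}

If $\cP$ is reversible, the direct and the reversed sequences of probes have the same law. Then $\bar L^\rev=\bar L$, and \eqref{ons} gives symmetry. For any $\cP$, the columns of $\bar L$ sum to zero by Proposition \ref{ne}. So do the rows, since Theorem \ref{gko}, applied at nearby values of $\beta$, shows that $J$ vanishes at equal temperatures. For $M\le2$ this forces symmetry.

Now let $M\ge3$, and suppose that $\bar L$ is symmetric for all models which satisfy (NE) and (TRI) and have positivity improving channels. Let $(\varepsilon_j)$ be the canonical basis of $\R^M$. Put $\xi_m=\varepsilon_{\omega_{m+1}}-\varepsilon_{\omega_m}$ and $x\wedge y=xy^{\mathsf T}-yx^{\mathsf T}$. For a word $w$ of length $l$, let $\bar w$ be the reversed word, and let
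\[
a(w)=\E\big(1_{\{\omega_1\cdots\omega_l=w\}}\;\xi_l\wedge\xi_0\big).
\]

\noindent\textbf{Step 1: $a(v)=-a(\bar v)$ for every word $v=v_1\cdots v_n$.} Take positive rationals $t_1,\dots,t_n$ with $\sum_it_i<1$ and common denominator $K$. Let $\cS$ consist of qubits $0,\dots,n$. Let each probe consist of qubits $0',\dots,n'$ and of a register $\C^K$, with $H_\cE$ the number of excited qubits. The register is thus uniformly distributed at every temperature.

The unitary $U_j$ permutes the qubits, in a way controlled by the register. For each $i$ with $v_i=j$, a set of $Kt_i$ values of the register triggers the exchange of $i-1$ with $i$, and of $x$ with $x'$ for all $x\notin\{i-1,i\}$. These sets are disjoint. The remaining values trigger the exchange of $x$ with $x'$ for all $x$.

Each $U_j$ is a real symmetric involution, so $U_j=\e^{-iH_j}$ with the real hamiltonian $H_j=\frac\pi2(\un-U_j)$, and (TRI) holds. The number of excitations is conserved, so (NE) holds. The full exchange has positive probability, so the channels are positivity improving.

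Let $f_j=(1+\e^{\beta_j})^{-1}$ and $\mathbf u=(1,\dots,1)\in\R^{n+1}$. Let $T_j$ be the symmetric matrix with entries $t_i$ at $(i-1,i)$ and $(i,i-1)$ whenever $v_i=j$, and zeros elsewhere. Then $\|T_j\|\le\sum_it_i<1$. An interaction of type $j$ maps the vector $x$ of mean occupation numbers of $\cS$ to $f_j\mathbf u+T_j(x-f_j\mathbf u)$. By iteration, the stationary mean number of excitations of $\cS$ at time $1$ is
\[
Y=(n+1)f_{\omega_0}+\sum_{l\ge1}\big(f_{\omega_{-l}}-f_{\omega_{1-l}}\big)\,b(\omega_{1-l}\cdots\omega_0),\qquad b(w)=\mathbf u\cdot T_{w_l}\cdots T_{w_1}\mathbf u .
\]
By conservation of excitations and stationarity, $J=\E\big(\varepsilon_{\omega_0}(Y-Y[-1])\big)=-\E(\xi_0Y)$. With $f'=\e^\beta(1+\e^\beta)^{-2}$, differentiation gives
\[
\frac{\bar L-\bar L^{\mathsf T}}{f'}=-(n+1)\,\E(\xi_0\wedge\varepsilon_{\omega_0})+\sum_{w}b(w)\,a(w),
\]
where the sum runs over non-empty words.

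The right-hand side is analytic in $t$ for $\sum_i|t_i|<1$. It vanishes at the positive rational points, hence identically. Now $b(w)$ is a homogeneous polynomial in $t$ whose degree is the length of $w$. Its coefficient of $t_1\cdots t_n$ counts the walks on the path $0,\dots,n$ which use each edge once and read the word $w$. This number is $1_{\{w=v\}}+1_{\{w=\bar v\}}$. Hence $a(v)+a(\bar v)=0$.

\smallskip
\noindent\textbf{Step 2: $\cP$ is reversible.} Suppose not, and write $\cP(v)=\cP(\omega_1\cdots\omega_n=v)$. Some word $w$ has $\cP(w)\ne\cP(\bar w)$. By the ergodic theorem, the frequency of $w$ in a long word separates $\cP$ from its reversal. Therefore
\[
\sum_{|v|=n}\min\big(\cP(v),\cP(\bar v)\big)\to0\qquad(n\to\infty).
\]
Since $|a(v)|\le C\cP(v)$ and $|a(v)|=|a(\bar v)|$, we get $\sum_{|v|=n}|a(v)|\to0$. In other words,
\begin{equation}\label{wedge}
\E(\xi_n\wedge\xi_0\,|\,\omega_1,\dots,\omega_n)\to0\quad\text{in }L^1 .
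\end{equation}

Put $\eta^+=\E(\xi_0\,|\,\omega_m,\,m\le0)$ and $\eta^-=\E(\xi_0\,|\,\omega_m,\,m\ge1)$. By martingale convergence and stationarity, both $\E(\xi_n|\omega_0,\dots,\omega_n)$ and $\E(\xi_n|\omega_1,\dots,\omega_n)$ equal $\eta^+[n]+o(1)$ in $L^1$. Conditioning first on $\omega_0,\dots,\omega_n$, the left-hand side of \eqref{wedge} is therefore
\[
\E(\xi_n|\omega_1,\dots,\omega_n)\wedge\E(\xi_0|\omega_1,\dots,\omega_n)+o(1)=\eta^+[n]\wedge\eta^-+o(1).
\]
These functions are bounded, so $\E\big(\|\eta^+[n]\wedge\eta^-\|_2^2\big)\to0$. The integrand is a finite sum of products of a function of $\phi^n\omega$ and a function of $\omega$. Taking Ces\`aro means and using ergodicity, we obtain
\[
\eta^+(\omega')\wedge\eta^-(\omega)=0\qquad\text{for $\cP\otimes\cP$-a.e.\ }(\omega',\omega).
\]

For every letter $i$, ergodicity gives $\cP(\omega_0=i,\omega_1\ne i)=\cP(\omega_0\ne i,\omega_1=i)>0$. In particular $\E(1_{\{\omega_0=i\}}\eta^+_i)<0$, so $\eta^+$ is not a.s.\ zero. Hence $\eta^-$ lies a.s.\ on a fixed line through $0$.

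On $\{\omega_1=i\}$, the vector $\eta^-$ is $\varepsilon_i$ minus a probability vector, and its $i$-th coordinate is positive with positive probability. So for each $i\in\{1,2,3\}$ the line contains a vector whose only positive coordinate is the $i$-th. Two of these three vectors lie on the same half-line, which is impossible. \qed

\subsection{Proof of Theorem \ref{ldp}}

Consider first a primitive RIS. For a scalar observable and irreducible channels, this case is the theorem of \cite{RS}. We need it for vectors and without irreducibility, so we give a proof. Like theirs, it rests on projective contraction. We abbreviate $\cL^\alpha_\zeta$ to $\cL^\alpha$, and take $\alpha,\zeta\in B$.

We have $\rho\le\un$, and $\cL^\alpha[0,n](\rho)$ is positive definite as soon as $g[0,n]\ge1$. Thus $\log r_{N,\rho}(\alpha)-\log r_N(\alpha)$ is bounded in $N$, where $r_N(\alpha)=\tr\cL^\alpha[0,N](\un)$. For $m\le n<l$ put
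\[
D_{m,n,l}=\frac{\tr\big(X\,(\nabla_\alpha\cL^\alpha[n])(Y)\big)}{\tr\big(X\,\cL^\alpha[n](Y)\big)},\qquad Y=\cL^\alpha[m,n](\un),\quad X=\cL^\alpha[n+1,l]^*(\un).
\]
Then $\nabla\log r_N=\sum_{n<N}D_{0,n,N}$.

By \eqref{mgf}, $D_{m,n,l}$ is an average of vectors of norm at most $2h$. The weights are proportional to $p_a\e^{\alpha_\iota(E_a-E_b)}\tr(XV_{ba}YV_{ba}^*)$, with the data of probe $n$. If $X$ and $Y$ move by projective distances $\delta_1$ and $\delta_2$, each normalized weight changes by a factor at most $\e^{\delta_1+\delta_2}$. By \eqref{doeblin}, the product over an interval counted by $g$ has an image of diameter at most $4\log(1/c)$, and so has its dual. Section \ref{tools} therefore provides constants $C$ and $\lambda<1$ such that, for $\ell\le n<N-\ell$,
\[
\sup_{\alpha\in B}\big|D_{0,n,N}-D_{-\ell,0,\ell+1}[n]\big|\le\epsilon_\ell[n],\qquad\epsilon_\ell=C\lambda^{\min(g[-\ell,0],\,g[1,\ell+1])}.
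\]

For fixed $\ell$, the function $D_{-\ell,0,\ell+1}$ is Lipschitz in $\alpha\in B$, uniformly in $\omega$, because its denominator is bounded below by \eqref{compare}. The ergodic theorem gives, almost surely,
\[
\limsup_{N\to\infty}\ \sup_{\alpha\in B}\Big|\frac1N\nabla\log r_N-\E(D_{-\ell,0,\ell+1})\Big|\le\E(\epsilon_\ell).
\]
The right-hand side tends to $0$ as $\ell\to\infty$. So $N^{-1}\nabla\log r_N$ converges, locally uniformly, to a non-random continuous function. Since $r_N(0)$ does not depend on $N$, the functions $N^{-1}\log r_N$ converge to a non-random convex $C^1$ function $e$. The G\"artner-Ellis theorem applies.

For a general RIS, \eqref{mix} is a finite mixture with weights independent of $N$. Its rate function is the minimum of those of the terms with positive weight. This proves 1).

Let $\boldsymbol\beta=(\beta_1,\dots,\beta_M)$. Since $p_a=p_b\e^{\beta_\iota(E_b-E_a)}$, formula \eqref{mgf} gives $\cL^\alpha(\omega)^*=\check\cL^{\boldsymbol\beta-\alpha}(\phi\omega)$. In each component, $r_N(\alpha)$ at $\omega$ therefore equals $\check r_N(\boldsymbol\beta-\alpha)$ at $\phi^N\omega$. Taking limits in probability gives $e^\nu(\alpha)=\check e^\nu(\boldsymbol\beta-\alpha)$, hence $\check I^\nu(-q)=I^\nu(q)-\boldsymbol\beta\cdot q$. With \eqref{revadj}, this proves 2).

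Under (NE), $H'[1]V_{ba}-V_{ba}H'=(E_a-E_b)V_{ba}$. For the product $V$ associated with a record, this gives $H'[N]V-VH'=(\sum_kQ_k^N)V$. So $|\sum_kQ^N_k|\le2\sup\|H'\|$ for every record of positive probability, and 3) follows from the lower bound in 1). \qed

\subsection{Proof of Theorem \ref{clt}}

By \eqref{mix} it suffices to treat one component. We use an operator version of Gordin's martingale approximation \cite{Go}. Fix $\alpha\in\R^M$. Let $F=\sum_k\alpha_kF_k$, define $\Phi$ and $\Phi_\rev$ in the same way, and put $\mu=\rho_+\otimes\rho_\cE$. By the end of Section \ref{pfflux}, $\|A\|^2\le C\mu(A^2)$ for self-adjoint $A$, with a non-random $C$.

\smallskip
\noindent\textbf{Step 1: the corrector.} Since $\rho_+(\Phi)=0$, \eqref{forget} gives $\|\cL[0,n]^*(\Phi[n])\|=O(\kappa[0,n])$. So the self-adjoint operator
\[
X=\sum_{n\ge0}\cL[0,n]^*(\Phi[n])
\]
is a.s.\ well defined, and $X=\Phi+\cL^*(X[1])$. No integrability of $X$ will be needed. Put
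\[
Z=U^*(X[1]-F)U,\qquad R=Z-X+F,\qquad f=\rho_+(X^2).
\]
Then $\tr_{\rho_\cE}(Z)=X$ and $\tr_{\rho_\cE}(R)=0$. Using \eqref{eq} and $\rho_\cE(F)=0$, we find
\[
0\le\mu\big((Z-X)^2\big)=\mu(Z^2)-f=f[1]-f+\mu(F^2).
\]
Lemma \ref{cob} applies to $f$. It gives
\begin{equation}\label{corrector}
\E\,\mu\big((Z-X)^2\big)=\E\,\mu(F^2),\qquad\E(\|R\|^2)<\infty,\qquad\|X[n]\|+\|R[n]\|=o(\sqrt n)\ \text{a.s.}
\end{equation}

\smallskip
\noindent\textbf{Step 2: the variance.} Let $\gamma=\mu(R^2)$. Since $\mu(XF)=0$ and $[\mu,F]=0$, \eqref{corrector} gives $\E(\gamma)=2\,\E\big(\mu(F^2)+\mu(ZF)\big)$. By \eqref{eq}, \eqref{corr} and the series defining $X[1]$,
\[
\mu(F^2)+\mu(ZF)=\mu\big((F-U^*FU)F\big)+\rho_+[1]\big(X[1]\Phi_\rev\big)=\sum_{n\ge0}\alpha\cdot\Gamma^n[n]\,\alpha .
\]
By \eqref{dual}, this sum equals $\sum_n\alpha\cdot\check\Gamma^n(\phi\omega)\alpha$. Formula \eqref{gk} for the adjoint system, together with \eqref{transpose}, now gives
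\begin{equation}\label{variance}
\E(\gamma)=2\,\alpha\cdot\check L\alpha=\alpha\cdot(L+L^{\mathsf T})\alpha .
\end{equation}

\smallskip
\noindent\textbf{Step 3: the characteristic function.} Let $t=N^{-1/2}$ and
\[
\delta_N=t\max_{0\le n\le N}\big(1+\|X[n]\|+\|R[n]\|\big).
\]
Then $\delta_N\to0$ a.s.\ by \eqref{corrector}. By \eqref{mgf}, the expectation of $\e^{it\alpha\cdot Q^N}$ is $\tr\rho_N$, where $\rho_n=\cL^{it\alpha}[0,n](\rho)$ and
\[
\cL^{it\alpha}(A)=\tr_{\cH_\cE}\big(\e^{-itF}\,U(A\otimes\e^{itF}\rho_\cE)U^*\big).
\]
This map is a contraction for the trace norm, and it differs from $\cL$ by $O(t)$.

Put $z_n=\tr(\rho_n\e^{itX[n]})$, so that $z_n=\tr\rho_n+O(\delta_N)$. In the next three displays, $X$, $F$, $R$ and $\rho_\cE$ are evaluated at $\phi^n\omega$, and $Y=X-F$. By the definition of $R$,
\[
z_{n+1}=\tr\big((\rho_n\otimes\e^{itF}\rho_\cE)\,\e^{it(Y+R)}\big).
\]
Two iterations of Duhamel's formula give
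\[
\e^{it(Y+R)}=\e^{itY}+i\int_0^t\e^{isY}R\,\e^{i(t-s)Y}\,\mathrm ds-\frac{t^2}2R^2+O\big(t^2\|R\|^2\delta_N\big).
\]
The first term contributes $z_n$. The second contributes exactly $0$. Indeed $\tr_{\rho_\cE}(R)=0$ and, since $F$ commutes with $\rho_\cE$,
\[
\e^{i(t-s)Y}(\rho_n\otimes\e^{itF}\rho_\cE)\,\e^{isY}=\big(\e^{i(t-s)X}\rho_n\e^{isX}\big)\otimes\rho_\cE .
\]

To evaluate the third term, fix $\ell\ge1$ and let $n\ge\ell$. Apply \eqref{forget} to the real and imaginary parts of $\rho_{n-\ell}-\tr(\rho_{n-\ell})\rho_+[n-\ell]$. Since $\tr\rho_{n-\ell}=z_n+O(\ell\delta_N)$, we obtain
\[
\rho_n=\cL[n-\ell,n](\rho_{n-\ell})+O(\ell t)=z_n\,\rho_+[n]+O\big(\ell\delta_N+\kappa[n-\ell,n]\big).
\]
Consequently
\[
z_{n+1}=\Big(1-\frac{\gamma[n]}{2N}\Big)z_n+O\Big(\frac{\|R[n]\|^2}{N}\big(\ell\delta_N+\kappa[n-\ell,n]\big)\Big).
\]
For $n<\ell$ the same recursion holds with error $O(\delta_N^2)$.

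We have $0\le\gamma[n]/N\le\delta_N^2$, $N^{-1}\sum_{n<N}\gamma[n]\to\E(\gamma)$ and $z_0\to1$. Iterating the recursion and summing the errors with the ergodic theorem, we get, almost surely and for all $\rho$,
\[
\limsup_{N\to\infty}\big|\tr\rho_N-\e^{-\E(\gamma)/2}\big|\le C\,\E\big(\|R\|^2\kappa[-\ell,0]\big).
\]
The right-hand side tends to $0$ as $\ell\to\infty$, by dominated convergence. Since $X$ and $R$ are linear in $\alpha$, the exceptional set can be chosen independent of $\alpha$. L\'evy's continuity theorem and \eqref{variance} complete the proof. \qed

\begin{thebibliography}{BJM}

\bibitem[Bi]{Bi} G. Birkhoff, Extensions of Jentzsch's theorem, Trans. Amer. Math. Soc. 85 (1957).

\bibitem[BB]{BB} J.-F. Bougron, L. Bruneau, Linear response theory and entropic fluctuations in repeated interaction quantum systems, arXiv:2002.10989.

\bibitem[BJP]{BJP} J.-F. Bougron, A. Joye, C.-A. Pillet, Markovian repeated interaction quantum systems, arXiv:2202.05321.

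\bibitem[BSS]{BSS} K. Brandner, K. Saito, U. Seifert, Thermodynamics of micro- and nano-systems driven by periodic temperature variations, arXiv:1505.07771.

\bibitem[BJM]{BJM} L. Bruneau, A. Joye, M. Merkli, Repeated interactions in open quantum systems, J. Math. Phys. 55 (2014).

\bibitem[DZ]{DZ} A. Dembo, O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem[DGS]{DGS} D. Dragi\v{c}evi\'c, P. Giulietti, J. Sedro, Quenched linear response for smooth expanding on average cocycles, arXiv:2112.14984.

\bibitem[Ek]{Ek} O. Ekblad, A multiplicative ergodic theorem for bistochastic ergodic quantum processes with applications to entanglement, arXiv:2502.14997.

\bibitem[ES1]{ES1} O. Ekblad, J. Schenker, Reducibility theory and ergodic theorems for ergodic quantum processes, arXiv:2406.10982.

\bibitem[ES2]{ES2} O. Ekblad, J. Schenker, Periodicity in ergodic quantum processes, arXiv:2604.09422.

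\bibitem[Go]{Go} M. I. Gordin, The central limit theorem for stationary processes, Soviet Math. Dokl. 10 (1969).

\bibitem[HP]{HP} Y. Hafouta, L. Pathirana, Limit theorems for disordered quantum trajectories, arXiv:2609.40096.

\bibitem[JP]{JP} V. Jak\v{s}i\'c, C.-A. Pillet, A note on the Landauer principle in quantum statistical mechanics, J. Math. Phys. 55 (2014).

\bibitem[MS]{MS} R. Movassagh, J. Schenker, An ergodic theorem for quantum processes with applications to matrix product states, Commun. Math. Phys. 395 (2022).

\bibitem[Pa]{Pa} L. Pathirana, Central limit theorems for outcome records in disordered quantum trajectories, arXiv:2603.28893.

\bibitem[RS]{RS} R. Raqu\'epas, J. Schenker, Quenched large deviations of Birkhoff sums along random quantum measurements, arXiv:2410.15465.

\bibitem[RB]{RB} S. Ray, A. C. Barato, Stochastic thermodynamics of periodically driven systems: fluctuation theorem for currents and unification of two classes, arXiv:1707.08100.

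\bibitem[SST]{SST} N. Shiraishi, K. Saito, H. Tasaki, Universal trade-off relation between power and efficiency for heat engines, Phys. Rev. Lett. 117 (2016).

\end{thebibliography}

\end{document}
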